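\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bK}{\mathbf K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Characteristic Cohomology from the Derivative]
{Characteristic Cohomology of Matrix Singularities: Detection from the Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
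Damon proved that if a germ of general, symmetric or skew-symmetric matrices contains a ``kite map'', then the cohomology of its Milnor fiber contains an explicit exterior algebra. He also gave versions for the complement, the link, and non-square matrices. We give a short proof of all of these results from textbook topology. It has two steps. An induction on the last column of a matrix shows that the product of the relevant classes takes the value $\pm1$ on a compact manifold inside the kite. A right inverse to the derivative of the germ then carries that manifold into the Milnor fiber or the complement.

The proof needs the kite only to first order. For symmetric matrices, it also extends the characteristic zero statements for the Milnor fiber and complement to every coefficient ring.
\end{abstract}

\maketitle

\section*{Introduction}

A holomorphic germ $f_0:\C^n,0\to M,0$ into a space of matrices defines a matrix singularity $\cV_0$, the set where $f_0$ drops rank. The Milnor fiber and the complement of $\cV_0$ receive cohomology classes from those of the variety of singular matrices. Damon \cite{D3} calls these classes the ``characteristic cohomology'' of $f_0$; see also the survey \cite{FZ}. The main theorem of \cite{D4}, Theorem 4.1 there, says that a kite map inside $f_0$ forces the first few of them to generate a free exterior algebra in the cohomology of the Milnor fiber. Theorems 6.1 and 7.5 there treat complements and links.

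The proof in \cite{D4}, which is the only one we know of, draws on three earlier papers. It takes the cohomology of the universal Milnor fibers and complements from \cite{D1}. It compares matrices of different sizes using the Schubert decompositions of \cite{D2} and the computations of \cite{MT}. It passes from a linear kite to $f_0$ using the invariance theorems, vanishing compact models and detection lemmas of \cite{D3}.

We keep Damon's idea of shrinking a compact manifold of matrices towards the origin, but we need none of those results. The cell decompositions and the cohomology of symmetric spaces are replaced by one intersection number, which we find by repeatedly prescribing the last column (Proposition \ref{top}). The invariance and detection results are replaced by the fact that $t^{-1}f_0(tx)$ converges to the derivative of $f_0$ (Lemma \ref{lift}). This applies to the Milnor fiber once we thicken it to an open set.

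The tools are classical. The sphere bundle argument in Lemma \ref{classes} is the usual one for unitary groups and Stiefel manifolds \cite{Bo}, \cite[\S4.D]{H}. Cycles dual to the Stiefel--Whitney classes on $U_m/O_m$ go back to Arnold and Fuks \cite{F}. The embedding of this space in $U_m$ was exploited, away from the prime $2$, by Harris \cite{Ha}. The rescaling homotopy is familiar from \cite[\S6]{Mi}. Our contribution is the shorter route to Damon's theorems, together with the two extensions mentioned in the abstract. One list of degrees in \cite[Thm.~4.1]{D4} is misprinted; see Remark \ref{misprint}.

\vspace{1ex}
\centerline{CONTENTS}
\begin{enumerate}
\item Matrix Singularities and Kites to First Order
\item Cohomology Classes from the Last Column
\item Detecting Characteristic Cohomology of the Milnor Fiber
\item Complements and Links for Square and Non-square Matrices
\end{enumerate}

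\section{Matrix Singularities and Kites to First Order}

Let $M$ be the space of general complex $m\times p$ matrices, of symmetric $m\times m$ matrices, or of skew-symmetric $m\times m$ matrices with $m$ even. In the last two cases put $p=m$. Transposing if necessary, we assume $q=m-p\geq0$. Let $\cD\subset M$ consist of the matrices of rank less than $p$. For square matrices, $\cD$ has the equation $H=0$, where $H$ is the determinant, or the Pfaffian in the skew-symmetric case.

The group $G=GL_m(\C)\times GL_p(\C)$ acts on general matrices by $A\mapsto PAQ^{-1}$. On the other two types, $G=GL_m(\C)$ acts by congruence, $A\mapsto QAQ^T$. Replacing $GL$ by $SL$ gives a connected subgroup $G_1$, which preserves $\cD$ and $H$. Each element of $G$ acts as a nonzero scalar times an element of $G_1$. Throughout, $R$ is a commutative ring with unit and $\bk$ is a field of characteristic $0$.

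\subsection*{The Characteristic Subalgebras}
Let $f_0:\C^n,0\to M,0$ be holomorphic with image not contained in $\cD$, and put $\cV_0=f_0^{-1}(\cD)$. No transversality is assumed. Choose small balls with $f_0(B_\varepsilon)\subset B_\delta$. For square matrices, $h=H\circ f_0$ has the Milnor fibration
\begin{equation}\label{milnor}
h:B_\varepsilon\cap h^{-1}(B_\eta^*)\longrightarrow B_\eta^*,\qquad 0<\eta\ll\varepsilon,
\end{equation}
over a punctured disk. Its fiber is denoted by $\cV_w$, and we may take $w$ real and positive. Following \cite{D3}, set
\begin{align*}
\cA(f_0;R)&=f_0^*H^*(B_\delta\cap H^{-1}(w);R)\ \subset\ H^*(\cV_w;R),\\
\cC(f_0;R)&=f_0^*H^*(B_\delta\setminus\cD;R)\ \subset\ H^*(B_\varepsilon\setminus\cV_0;R).
\end{align*}
A class on $M\setminus\cD$ pulls back to an element of each of these algebras.

\subsection*{Kites}
Write $\oplus$ for the block sum of matrices, and let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

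\begin{Definition}[{\cite[\S\S3, 7]{D4}}]
For $1\leq\ell\leq p$, the \emph{kite space} $\bK(\ell)\subset M$ consists of the matrices $A\oplus\Delta$, where $A$ is an $(\ell+q)\times\ell$ matrix of the given type and $\Delta$ is diagonal. In the skew-symmetric case, $\ell$ is even and $\Delta$ is instead a block sum of multiples of $J$. The germ $f_0$ \emph{contains a kite map of size $\ell$} if
\begin{equation}\label{kite}
f_0(g(x))=\beta(x)\cdot\varphi^{-1}(x)
\end{equation}
for holomorphic germs of an embedding $g:\bK(\ell),0\to\C^n,0$, a diffeomorphism $\varphi$ of $\bK(\ell),0$, and a map $\beta:\bK(\ell),0\to G$.
\end{Definition}

In \cite{D4} there are further restrictions on $\beta$, which we do not need. The non-square kites there have their blocks in the opposite order, a change that can be absorbed in $\beta$.

Differentiating \eqref{kite} at $0$ shows that the image of $df_0(0)$ contains the linear space $\beta(0)\cdot\bK(\ell)$. Scalars preserve linear spaces, so
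\begin{equation}\label{first}
\operatorname{Im}df_0(0)\ \supset\ \gamma\cdot\bK(\ell)\qquad\text{for some }\gamma\in G_1.
\end{equation}
This is the only consequence of \eqref{kite} that we use.

\section{Cohomology Classes from the Last Column}

Let $X_j$ be the set of $(j+q)\times j$ matrices of the given type with orthonormal columns. Here $j$ is even in the skew-symmetric case, and $X_0$ is a point. The homotopy $A(A^*A)^{-t/2}$, $0\leq t\leq1$, preserves each type and retracts $M\setminus\cD$ onto $X_p$. We therefore identify the cohomology of these two spaces. We embed $X_j$ in the larger $X_k$ by adding diagonal blocks $1$, or $J$ in the skew-symmetric case. Then $X_j\subset\bK(\ell)$ for $j\leq\ell$. For square matrices we put $Y_j=X_j\cap H^{-1}(1)$.

We treat four cases together. Each has its own \emph{admissible sizes} $j\leq p$ and degrees $d(j)$.

\begin{center}
\begin{tabular}{|c|l|c|c|c|}
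\hline
Case & Matrices & Coefficients & Admissible $j$ & $d(j)$\\
\hline
a) & general & $\Z$ & $1,2,3,\dots$ & $2(j+q)-1$\\
b) & skew-symmetric & $\Z$ & $2,4,6,\dots$ & $2j-3$\\
c) & symmetric & $\Z$ & $1,3,5,\dots$ & $2j-1$\\
d) & symmetric & $\Z/2\Z$ & $1,2,3,\dots$ & $j$\\
\hline
\end{tabular}
\end{center}

A symmetric or skew-symmetric unitary matrix is unitarily congruent to $I$ or to $J\oplus\dots\oplus J$, respectively \cite[\S4.4]{HJ}. So $X_j$ is the closed connected manifold $U_{j+q}/U_q$ in case a), $U_j/Sp_{j/2}$ in case b), and $U_j/O_j$ in cases c) and d). It is orientable in cases a) and b), since the isotropy group is connected. It is also orientable for admissible $j$ in case c), since then $O_j=\{\pm I\}\times SO_j$ and $-I$ acts trivially. In each case, therefore, an admissible $X_j$ has a fundamental class with the listed coefficients.

\subsection*{Construction of the Classes}
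Let $\bu_1,\bu_2,\dots$ be the standard basis vectors. In cases a), b) and c), the last column defines a map
\[
c_j:X_j\to S^{d(j)},\qquad c_j(A)=A\bu_j .
\]
In case b) the last entry of this column is $0$, so the sphere lies in $\C^{j-1}$. We write $\nu$ for the orientation class in the cohomology of a sphere.

In case d), let $E_j\to X_j$ be the real vector bundle whose fiber at $A=QQ^T$, $Q\in U_j$, is
\[
\{v\in\C^j:A\bar v=v\}=Q\,\R^j .
\]
The restriction of $E_m$ to $Y_m=SU_m/SO_m$ is the bundle $\tilde E_m$ of \cite{D4}.

\begin{Lemma}\label{classes}
For each admissible $j$ there is a class $e_{d(j)}\in H^{d(j)}(X_p)$ of square zero whose restriction to $X_j$ is $c_j^*\nu$ in cases {\rm a)--c)}, and $w_j(E_j)$ in case {\rm d)}. For square matrices, $e_1$ is the pull-back of $\nu$ by $H:X_m\to S^1$.
\end{Lemma}

\begin{proof}
a), b). The map $c_j$ is equivariant for a group that is transitive on the sphere: $U_{j+q}$ acting on the left in a), and $U_{j-1}$ acting by congruence in b). So it is a smooth fiber bundle. In a), the fiber over $\bu_{j+q}$ is $X_{j-1}$. In b), a last column $\bu_{j-1}$ forces the last row to be $-\bu_{j-1}^T$, and unitarity then splits off a block $J$. So the fiber over $\bu_{j-1}$ is $X_{j-2}$.

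For the smallest admissible $j$, the map $c_j$ is a diffeomorphism. For larger $j$, the Wang sequence shows that restriction from $X_j$ to the fiber is bijective in degrees at most $d(j)-2$, and this range contains all earlier $d(k)$. Hence each $c_k^*\nu$ extends uniquely to a class $e_{d(k)}$ on $X_p$. By the Leray--Hirsch theorem and induction, the square-free monomials in the $e_{d(k)}$, $k\leq j$, form a basis of $H^*(X_j;\Z)$. In particular there is no torsion, so classes of odd degree have square zero. For square matrices, $H=c_j$ on the smallest admissible $X_j$, and uniqueness identifies $e_1$.

c). Restrict the classes $e_{2j-1}$ of case a) from $U_m$ to the symmetric matrices.

d). Put $e_j=w_j(E_m)$, and note that $E_m|X_j=E_j\oplus\R^{m-j}$. The bundle $E_m\oplus iE_m=\C^m$ is trivial, so $1=w(E_m)^2=1+\sum e_j^2$. Finally, $\Lambda^mE_m$ is the pull-back by $\det$ of the M\"obius bundle $E_1$, which identifies $e_1$.
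\end{proof}

\subsection*{The Product of the Classes}
For admissible $j$, let $\omega_j$ be the product of the $e_{d(k)}$ over all admissible $k\leq j$. For square matrices, let $\omega_j'$ be the same product without its first factor $e_1$.

\begin{Proposition}\label{top}
We have $\langle\omega_j,[X_j]\rangle=\pm1$. For square matrices, we also have $\langle\omega'_j,[Y_j]\rangle=\pm1$.
\end{Proposition}

\begin{proof}
We use two standard descriptions of a Poincar\'e dual on a closed manifold $X$ (see \cite[Ch.~VI]{Br}). A regular fiber $Z$ of a map $c:X\to S^d$ is dual to $u=c^*\nu$. This holds over $\Z$ if $X$ is oriented, and always modulo $2$. The zero set $Z$ of a transverse section of a real vector bundle of rank $d$ is dual modulo $2$ to its class $u=w_d$. In both situations,
\begin{equation}\label{dual}
\langle a\,u,[X]\rangle=\pm\langle a,[Z]\rangle\qquad\text{for }a\in H^{\dim Z}(X).
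\end{equation}
The first claim follows by induction, starting from the point $X_0$, once we show that $e_{d(j)}$ is dual in $X_j$, up to sign, to the preceding manifold in the list.

a), b). The preceding manifold is a fiber of the bundle $c_j$.

c). The map $c_1$ is the identity of $S^1$, so let $j\geq3$. For $|z|<1$, consider the symmetric unitary matrix
\[
T_z=\begin{pmatrix}-\bar z&r\\ r&z\end{pmatrix},\qquad r=\sqrt{1-|z|^2}.
\]
As in the skew-symmetric case, $c_j^{-1}(\bu_{j-1})=\{A\oplus T_0:A\in X_{j-2}\}$. This fiber is regular. Indeed, the tangent space of $S^{2j-1}$ at $\bu_{j-1}$ is the sum of the tangent space of $S^{2j-3}$ and the line $\C\bu_j$. The $U_{j-1}$-orbit of $A\oplus T_0$ supplies the first summand, and the family $A\oplus T_z$ supplies the second. Since $X_2$ is connected, $A\mapsto A\oplus T_0$ is homotopic to the standard inclusion of $X_{j-2}$.

d). Since $A\bar A=I$, the formula $s(A)=i(\bu_j-A\bu_j)$ defines a section of $E_j$. Its zero set is $X_{j-1}$. The section is equivariant under $U_{j-1}$, which is transitive on $X_{j-1}$, so it suffices to check transversality at $I$. For a real symmetric matrix $\Sigma$, the derivative of $s$ along $\exp(it\Sigma)$ at $t=0$ is $\Sigma\bu_j$. These vectors fill the fiber $\R^j$.

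For the second claim, $H:X_j\to S^1$ is a submersion by homogeneity. Apply \eqref{dual} to its fiber $Y_j$, with $u=e_1$ and $a=\omega_j'$.
\end{proof}

\section{Detecting Characteristic Cohomology of the Milnor Fiber}

It remains to move these manifolds into the source of $f_0$.

\begin{Lemma}\label{lift}
Assume \eqref{first}. Let $\Omega\subset M$ be open and invariant under $G_1$ and under positive scalars, and let $Z\subset\Omega\cap\bK(\ell)$ be compact. Then for each small neighborhood $W$ of $0\in\C^n$ there is a map $\sigma:Z\to W\cap f_0^{-1}(\Omega)$ such that $f_0\circ\sigma$ is homotopic in $\Omega$ to the inclusion of $Z$.
\end{Lemma}

\begin{proof}
Choose a linear map $\lambda:\bK(\ell)\to\C^n$ with $df_0(0)(\lambda A)=\gamma\cdot A$. The family $\Phi_t(A)=t^{-1}f_0(t\lambda A)$ extends continuously to $t=0$ by $\Phi_0(A)=\gamma\cdot A$. By compactness there is a $\tau>0$ such that $t\lambda(Z)\subset W$ and $\Phi_t(Z)\subset\Omega$ for $0\leq t\leq\tau$. Put $\sigma=\tau\lambda|Z$. As maps into $\Omega$,
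\[
f_0\circ\sigma=\tau\Phi_\tau\simeq\Phi_\tau\simeq\Phi_0 .
\]
A path from $\gamma$ to the identity in $G_1$ deforms $\Phi_0$ to the inclusion.
\end{proof}

\begin{Thm}[cf.\ {\cite[Thm.~4.1]{D4}}]\label{main}
Let $f_0$ be a germ of $m\times m$ matrices which contains a kite map of size $\ell\leq m$, or which merely satisfies \eqref{first}. Then $f_0^*$ embeds the following exterior algebra in $\cA(f_0;R)$.
\begin{itemize}
\item[a)] For general matrices and any $R$: $\Lambda^*R\langle e_3,e_5,\dots,e_{2\ell-1}\rangle$.
\item[b)] For skew-symmetric matrices, $\ell=2k$, and any $R$: $\Lambda^*R\langle e_5,e_9,\dots,e_{4k-3}\rangle$.
\item[c)] For symmetric matrices and any $R$: $\Lambda^*R\langle e_5,e_9,\dots,e_{2j-1}\rangle$, where $j$ is the largest odd integer with $j\leq\ell$.
\item[d)] For symmetric matrices and $R=\Z/2\Z$: $\Lambda^*R\langle e_2,e_3,\dots,e_\ell\rangle$, where $e_k=w_k(E_m)$.
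\end{itemize}
\end{Thm}

\begin{proof}
Let $j$ be the largest admissible size with $j\leq\ell$. Apply Lemma \ref{lift} with
\[
\Omega=\{\operatorname{Re}H>0\},\qquad Z=Y_j,\qquad W=B_\varepsilon\cap h^{-1}(B_\eta).
\]
The set $W\cap f_0^{-1}(\Omega)$ is the part of the fibration \eqref{milnor} over a half-disk, so it deformation retracts onto $\cV_w$. We may therefore assume that $\sigma$ maps into $\cV_w$. By Proposition \ref{top},
\[
\langle f_0^*\omega_j',\sigma_*[Y_j]\rangle=\langle\omega_j',[Y_j]\rangle=\pm1 .
\]

The generators anticommute and have square zero, so $f_0^*$ defines a homomorphism from the exterior algebra to $\cA(f_0;R)$. Let $a$ be a nonzero element of the exterior algebra. Choose a shortest monomial occurring in $a$, with coefficient $r\neq0$, and let $b$ be the product of the generators missing from it. Then $ab=\pm r\omega_j'$. Hence $f_0^*(ab)$ takes the value $\pm r$ on $\sigma_*[Y_j]$, and $f_0^*a\neq0$.
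\end{proof}

\subsection*{Comparison with Damon's Statement}

\begin{Remark}\label{misprint}
For symmetric matrices over $\bk$, the arXiv text of \cite[Thm.~4.1]{D4} lists the generators as $e_3,e_5,\dots,e_{2\ell-1}$. This is a misprint: by \cite[(2.3)]{D4}, the universal Milnor fiber has no cohomology over $\bk$ in degree $3$. The list in c) is the one that the proof there yields and that \cite[Example 5.1]{D4} uses.
\end{Remark}

\begin{Remark}\label{generators}
The conclusion does not depend on how the generators in \cite{D4} are chosen. They come from the following classical description (\cite[Ch.~3]{MT}, \cite{D1}), with coefficients $\bk$ in case c). The cohomology of $H^{-1}(1)$ is an exterior algebra on classes $e'_{d(k)}$, one for each admissible $k$ with $d(k)>1$. The only exception is case c) with $m$ even, where the Euler class of $\tilde E_m$ must be adjoined.

That Euler class vanishes on $Y_j$, because $j<m$ and so $E_m|Y_j$ has a trivial summand. Thus on $Y_j$ each factor of $\omega_j'$ is a polynomial in the $e'_{d(k)}$ with $k\leq j$. For degree reasons, $\omega_j'$ is then a multiple of their product, so that product takes a unit value on $[Y_j]$. Since $\{\operatorname{Re}H>0\}$ deformation retracts onto $H^{-1}(1)$, the proof of Theorem \ref{main} applies to the $e'_{d(k)}$ as well.
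\end{Remark}

\begin{Example}
Start with the inclusion of $\bK(3)$ in the symmetric $4\times4$ matrices, and add any symmetric matrix of terms of order at least $2$. The resulting germ $f_0$ satisfies \eqref{first}. The class $f_0^*e_5$ takes the value $\pm1$ on a cycle, so it generates a direct summand $\Z$ of $H^5(\cV_w;\Z)$. Also, $w_2w_3\neq0$ for the pull-back of $E_4$ to $\cV_w$.
\end{Example}

\section{Complements and Links for Square and Non-square Matrices}

We now allow any $q\geq0$. Let $L=\cV_0\cap S_\varepsilon^{2n-1}$ be the link. Its characteristic cohomology $\cB(f_0;\bk)$ is defined in \cite[\S1]{D3} as follows. The conic structure of $\cV_0$ identifies the homology of $B_\varepsilon\setminus\cV_0$ with that of $S_\varepsilon^{2n-1}\setminus L$. Choose a graded subspace $\Gamma$ of this homology which is dually paired with $\cC(f_0;\bk)$. Then $\cB(f_0;\bk)$ is the image of the positive degree part of $\Gamma$ under Alexander duality,
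\[
\widetilde H_k(S_\varepsilon^{2n-1}\setminus L;\bk)\simeq\widetilde H^{2n-2-k}(L;\bk).
\]

\begin{Thm}[cf.\ {\cite[Thms.~6.1 and 7.5]{D4}}]
Suppose that $f_0$ contains a kite map of size $\ell$, or merely satisfies \eqref{first}. Then $f_0^*$ embeds in $\cC(f_0;R)$ the exterior algebra on the generators below, whose top degree is $N$. The ring $R$ is arbitrary except in the last row.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|}
\hline
Case & Generators & $N$\\
\hline
{\rm a)} general & $e_{2q+1},e_{2q+3},\dots,e_{2q+2\ell-1}$ & $\ell(2q+\ell)$\\
{\rm b)} skew-symmetric & $e_1,e_5,\dots,e_{2\ell-3}$ & $\binom{\ell}{2}$\\
{\rm c)} symmetric, $\ell$ odd & $e_1,e_5,\dots,e_{2\ell-1}$ & $\binom{\ell+1}{2}$\\
{\rm c)} symmetric, $\ell$ even & $e_1,e_5,\dots,e_{2\ell-3}$ & $\binom{\ell}{2}$\\
{\rm d)} symmetric, $R=\Z/2\Z$ & $e_1,e_2,\dots,e_\ell$ & $\binom{\ell+1}{2}$\\
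\hline
\end{tabular}
\end{center}
In cases {\rm a)--c)}, $\cB(f_0;\bk)$ contains the graded vector space obtained from this algebra over $\bk$ by deleting its top degree and raising all degrees by $2n-2-N$.
\end{Thm}

\begin{proof}
Let $j$ be the largest admissible size with $j\leq\ell$. Apply Lemma \ref{lift} with $\Omega=M\setminus\cD$, $Z=X_j$ and $W=B_\varepsilon$. By Proposition \ref{top}, $f_0^*\omega_j$ takes the value $\pm1$ on $\sigma_*[X_j]$. Injectivity follows as in Theorem \ref{main}.

For the link, extend the images of the monomials to a homogeneous basis of $\cC(f_0;\bk)$, and take the dual basis of $\Gamma$. The monomials $a\neq1$ then give independent classes in $\cB(f_0;\bk)$, of degrees
\[
2n-2-\deg a=(2n-2-N)+\deg b,
\]
where $b$ is the product of the generators missing from $a$. As $a$ runs over the monomials other than $1$, the monomial $b$ runs over those other than $\omega_j$.
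\end{proof}

The argument of Remark \ref{generators} applies here too, and no Euler class occurs. So this theorem is also independent of the choice of generators.

\end{document}
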